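# Which initial parameters of quadratic gravity lead to a universe of our type?

Claude

*Autonomous unpublished manuscript*

**Abstract**

Rubin and Zinger found numerically many parameter sets of multidimensional quadratic gravity that a reduction cascade connects with the observed constants. They conjectured that every set has this property. We show that the conjecture fails on an open region, whatever the dimension and geometry of the extra space. We then prove that on another open, unbounded region the cosmological constant and the Planck mass, in units of the lightest modulus mass, can be matched to any accuracy in a fixed dimension. The extra spaces are smooth and closed, and they carry exact solutions of the field equations. All their homogeneous moduli are stabilized in the slow-change approximation. For cascades with at least three maximally symmetric steps and no spin-2 tachyon, the region is optimal up to its boundary and one threshold.

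## 1 Introduction

A theory with many vacua can account for a small constant without containing a tuned parameter. The usual source of such vacua is the quantized flux of additional fields [2, 3]. Curvature-squared terms can stabilize extra dimensions with the metric alone [4, 5, 6], but for maximally symmetric spaces a small cosmological constant then requires a relation between the couplings.

Rubin and Zinger [1] approached this problem with reduction cascades [7]. They found numerous parameter sets leading to the observed constants and noted that these did not form a continuum. They conjectured that, once all geometries are allowed, any set of initial parameters will do.

Later work argued for a continuum of suitable parameters [8]. A small cosmological constant was obtained numerically for extra spaces with point-like defects, by varying boundary data until the constant changes sign [9]. Most recently, Rubin [10] discussed continuous families of inhomogeneous metrics for the action studied here. Those families are labelled by free initial data, only the breathing mode is tested, and the smallness of the cosmological constant is left aside.

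This paper contains three results, all analytic. Theorem 1 disproves the conjecture. Theorem 2 gives necessary conditions on the parameters. Theorem 3, the main result, shows that nearly the same conditions are sufficient. It replaces the sample of points in [1] by an open set, with no defects, boundary data or additional fields.

The construction uses circle bundles over products of spheres, which Wang and Ziller [11] used to obtain infinitely many Einstein manifolds in one dimension. Their Chern numbers play the role of the fluxes in [2, 3].

## 2 Reduction cascades

### 2.1 Main idea

The initial action is that of [1]:

$$
S=\frac{N_0}{2}\int d^Dx\sqrt{|G|}\,\Big[\hat R+C\hat R^2+C_1\hat R_{AB}\hat R^{AB}+C_2\hat R_{ABCD}\hat R^{ABCD}-2\Lambda\Big]. \tag{1}
$$

The signature is $(-+\dots+)$, and spheres have positive curvature. A cascade ends in a product $M_4\times X$, where $X=X_1\times X_2\times\cdots$ is a closed Riemannian manifold of dimension $n=D-4$.

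The recurrence formulas of [1] freeze each factor once it has split off. Its scale factor nevertheless remains a dynamical field. We therefore require the final state to be in stable equilibrium with respect to all scale factors at once.

At equilibrium, a maximally symmetric factor has no adjustable local parameter. A circle bundle over a product of two-spheres does: its local geometry depends on the ratios of its Chern numbers. These ratios are dense, and we use them to adjust the cosmological constant. Quotients and coverings then adjust the Planck mass without changing any local quantity.

### 2.2 The reduced action

Let the metric $\gamma$ of $X$ depend on the point of $M_4$ through finitely many moduli. Write $V=e^\sigma$ for the volume of $X$, $\langle\cdot\rangle$ for the average over $X$, and $h_\mu=\frac12\gamma^{-1}\partial_\mu\gamma$. Every deformation used below has constant trace and zero divergence on $X$. The Gauss–Codazzi equations then give $\hat R_{\mu i}=0$ and

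$$
\begin{aligned}
\hat R&=R_4+R-2\Box\sigma-(\partial\sigma)^2-\operatorname{tr}h_\mu h^\mu,\\
\hat R^i{}_j&=R^i{}_j-V^{-1}\nabla^\mu(Vh_\mu{}^i{}_j),\\
\hat R_{ijkl}&=R_{ijkl}-h^\mu_{ik}h_{\mu jl}+h^\mu_{il}h_{\mu jk},\qquad \hat R_{ijk\mu}=\pm(dh_\mu)_{ijk},
\end{aligned}
$$

where $(dh)_{ijk}=\nabla_ih_{jk}-\nabla_jh_{ik}$. Define

$$
\bar R=\langle R\rangle,\quad Q=\langle CR^2+C_1|Ric|^2+C_2|Rm|^2\rangle,\quad \Omega=1+2C\bar R,\quad W=2\Lambda-\bar R-Q.
$$

As in [1, 5, 10], we keep terms with at most two four-dimensional derivatives. This is the slow-change approximation. We integrate by parts and rescale the four-metric by $V\Omega/(V_*\Omega_*)$, where a star marks the vacuum value. The result is

$$
S=\frac{M^2}{2}\int d^4x\sqrt{|g|}\,\big[R_4-\mathcal K(h_\mu,h^\mu)-2U\big],\qquad
M^2=N_0V_*\Omega_*,\qquad U=\frac{V_*\Omega_*W}{2V\Omega^2}. \tag{2}
$$

Following [1], we admit both signs of $\Omega_*$ and choose the overall sign of the action so that $M^2>0$.

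For a deformation $h=\frac12\gamma^{-1}\delta\gamma$, put $y=\delta\Omega/\Omega$. The kinetic form is

$$
\begin{aligned}
\mathcal K&=\tfrac12(\delta\sigma+y)^2+y^2+\mathcal K_0,\\
\mathcal K_0&=\Big\langle |h|^2+\Omega^{-1}\big(-2C_1h^i{}_j\,\delta R^j{}_i+4C_2R^{ijkl}h_{ik}h_{jl}-4C_2|dh|^2\big)\Big\rangle .
\end{aligned}\tag{3}
$$

The first two terms combine $\frac32(\delta\sigma+y)^2$ from the rescaling with $-\delta\sigma^2-2y\,\delta\sigma$ from $\hat R+C\hat R^2$.

If a factor $X_j$ of dimension $d_j$ is scaled by $e^{\beta_j}$, then $h$ is parallel and

$$
\mathcal K_0=\sum_j\Big[d_j+4(C_1+C_2)\frac{\bar R_j}{\Omega}\Big]\beta_j^2. \tag{4}
$$

For one factor this agrees with [10].

A *stable vacuum* is a critical point of $U$ at which $\Lambda_4=U>0$ and both $\mathcal K$ and the Hessian of $U$ are positive definite. The moduli always include all the $\beta_j$. Let $m^2$ be the lowest eigenvalue of the Hessian relative to $\mathcal K$. Conditions (47) and (48) of [1] fix the two ratios

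$$
\epsilon=\Lambda_4/m^2,\qquad \mu=M/m.
$$

For $m\approx10^{13}$ GeV they must be $\epsilon\sim10^{-110}$ and $\mu\sim10^5$. Condition (50) of [1] is an upper bound on $mV^{1/n}$.

### 2.3 Conditions of equilibrium

A critical point with value $\Lambda_4$ satisfies

$$
W=2\Lambda_4\Omega,\qquad \delta W=2\Lambda_4(\Omega\,\delta\sigma+2\,\delta\Omega). \tag{5}
$$

Apply the second equation to the common rescaling of $X$ and use it to eliminate $Q$. The first equation becomes equivalent to

$$
4\Lambda-\bar R=\Lambda_4(n\Omega+4). \tag{6}
$$

For the common rescaling by $e^\beta$, put $t=e^{-2\beta}$. Then $W=2\Lambda-\bar Rt-Qt^2$ and $U\propto t^{n/2}W/\Omega^2$. Let a dot denote $t\,d/dt$, and put $Z=\dot\Omega/\Omega=2C\bar R/\Omega$. At a critical point with $\Lambda_4\neq0$ we have $\omega\equiv\dot W/W=2Z-n/2$, and

$$
U_{\beta\beta}=4\Lambda_4\Big[\frac{\ddot W}{W}-\omega^2+2Z^2-2Z\Big],\qquad
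\frac{\ddot W}{W}=\omega-\frac{2Q}{W}=3\omega-2+\frac{4\Lambda}{W}. \tag{7}
$$

When $F\equiv1+8C\Lambda\ne0$, we use the notation

$$
a=-C_1/F,\qquad b=-C_2/F,\qquad w_j=-R_j+a|Ric_j|^2+b|Rm_j|^2.
$$

For the moduli of a locally homogeneous factor, the second equation in (5) reads

$$
\delta w_j=(\theta-1)\,\delta R_j+\lambda\,\delta\sigma,\qquad
\theta=\frac{\Omega+8C\Lambda_4}{F},\quad \lambda=\frac{2\Lambda_4\Omega}{F}. \tag{8}
$$

At $\Lambda_4=0$, Eq. (6) gives $\bar R=4\Lambda$, so $\Omega=F$, $\theta=1$ and $\lambda=0$.

For a $d$-dimensional factor of constant curvature with Ricci eigenvalue $r$, Eq. (8) becomes

$$
4a_dr^2-2\theta r+\lambda=0,\qquad a_d=a+\frac{2b}{d-1}. \tag{9}
$$

At $\Lambda_4=0$ the nonzero root is $r=1/(2a_d)$. The coefficient of this factor in (4) is then

$$
d\,[1-4(a+b)r]=-d\;\frac{a+2b\,\frac{d-2}{d-1}}{a+2b\,\frac1{d-1}}. \tag{10}
$$

## 3 Excluded and admissible parameters of quadratic gravity

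### 3.1 Parameters excluded for every cascade

**Theorem 1.** *Let $C,C_1,C_2,\Lambda\ge0$. Every stable vacuum, on a closed extra space of any dimension and geometry, has $m^2\le2\Lambda_4$.*

Thus $\epsilon\ge1/2$, and the conjecture of [1] is false.

*Proof.* Here $Q\ge0$. Suppose first that $\bar R/\Omega<0$. Since $C\ge0$, this means $\bar R<0<\Omega$. Hence $W>0$ and $\omega<2Z\le0$. The bracket in (7) is then at most

$$
\omega-\omega^2+2Z^2-2Z<-2Z^2\le0,
$$

which contradicts stability.

So $\bar R/\Omega\ge0$ and $Z\ge0$. Use the first expression for $\ddot W/W$ in (7) if $W>0$, and the second if $W<0$. In both cases $\ddot W/W-\omega^2\le1/4$. Therefore $U_{\beta\beta}\le\Lambda_4(1+8Z^2)$.

For the same deformation $y=-2Z$, so (3) and (4) give $\mathcal K\ge1+4Z^2$. Hence $m^2\le U_{\beta\beta}/\mathcal K\le2\Lambda_4$. ∎

### 3.2 Cascades with maximally symmetric steps

Introduce the open region

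$$
\mathcal P:\qquad \Lambda(1+8C\Lambda)>0,\qquad 0<\Lambda C_1<-2\Lambda C_2. \tag{11}
$$

Equivalently, $\Lambda F>0$ and $-2b<a<0$.

At $\Lambda_4=0$ the four-dimensional curvature-squared terms produce a spin-2 mode of squared mass $1/(a+4b)$, absent if $a+4b=0$ [12]. So there is no spin-2 tachyon of this kind when $a+4b\ge0$.

**Theorem 2.** *Let $\Lambda F\neq0$. Suppose that in a fixed dimension there is a sequence of stable vacua with $\Lambda_4\to0$. Then $\Lambda F>0$.*

*Suppose also that $a+4b\ge0$ and that each extra space has at least three factors of nonzero constant curvature, the other factors being arbitrary. Then the parameters lie in the closure of $\mathcal P$. If $\Lambda>0$, they also satisfy $4\Lambda(a+2b)\ge3$.*

*Proof.* By (6), $\bar R\to4\Lambda$ and $\Omega\to F$. By (7), $U_{\beta\beta}\to8\Lambda/F$. This proves the first claim.

Pass to a subsequence in which the dimensions of the factors are fixed. One root of (9) is $O(\Lambda_4)$. For that root, put $t_j=e^{-2\beta_j}$. Then $\partial^2W/\partial t_j^2=O(\Lambda_4^2)$ and $\partial\Omega/\partial t_j=O(\Lambda_4)$, so

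$$
\partial^2\ln U/\partial t_j^2\le-d_j/2+o(1).
$$

The small root is therefore unstable.

Suppose $a(a+2b)>0$. Then $a_d\neq0$, each constant-curvature factor has $r\to1/(2a_d)$, and (10) is negative for every $d\ge2$. Three such factors admit a nonzero variation with $\delta\sigma=y=0$. On it $\mathcal K=\mathcal K_0<0$, a contradiction. Hence $a(a+2b)\le0$. Together with $a+4b\ge0$ this gives $-2b\le a\le0$.

Finally let $\Lambda>0$. Split $X$ into any two groups of factors, labelled 1 and 2. Then

$$
W=2\Lambda-\bar R-C\bar R^2-Q_1t_1^2-Q_2t_2^2,\qquad \bar R=\bar R_1t_1+\bar R_2t_2,
$$

with constants $Q_j$. Equation (5) gives $-2Q_j=\bar R_j(\Omega+8C\Lambda_4)-d_j\Lambda_4\Omega$.

Along the line $t_1=1+\bar R_2\xi$, $t_2=1-\bar R_1\xi$, the function $\Omega$ is constant and $-\ln V$ is concave. Therefore

$$
0<U_{\xi\xi}\le\frac{W_{\xi\xi}}{2\Omega}\le\frac12\Big(1+\frac{8C\Lambda_4}{\Omega}\Big)\bar R_1\bar R_2\bar R .
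$$

So every factor has positive mean scalar curvature, bounded by $\bar R$. Each constant-curvature factor thus has $a_d>0$, and in the limit it contributes $d/(2a_d)\ge1/(a+2b)$ to $4\Lambda$. ∎

If all factors have constant curvature, as in [1], the limit $\Lambda_4\to0$ requires $4\Lambda=\sum_j d_j/(2a_{d_j})$ or some $a_{d_j}=0$. In a given dimension these are finitely many hypersurfaces. An open set requires other geometries.

### 3.3 A reduction step with an adjustable curvature

Assume $-2b<a<0$. Let $Y$ be the circle bundle over $(S^2)^s$ with positive integer Chern numbers $q_1,\dots,q_s$. Its smooth metric is

$$
\sum_{i=1}^s\frac{d\vartheta_i^2+\sin^2\vartheta_i\,d\varphi_i^2}{\kappa_i}+\eta^2,\qquad
\eta=\ell\Big(d\psi+\tfrac12\sum_iq_i\cos\vartheta_i\,d\varphi_i\Big),\quad \psi\sim\psi+2\pi .
$$

Put $\nu_i=q_i/\sum q_j$, $l=\ell\sum q_j/4$, $f_i=l\nu_i\kappa_i$ and $u_i=f_i^2$. The moduli are $(\kappa_i,l)$, while $\nu$ is fixed by the topology. Together $(\kappa,l,\nu)$ are coordinates on the positive orthant of the variables $(\kappa_i,u_i)$. The local formulas below make sense for real $\nu$, and every rational $\nu$ gives a closed manifold.

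Take an orthonormal frame with $e_0$ along the fibre and $e_i,e_{i'}$ along the $i$-th sphere. O'Neill's formulas [13, Ch. 9] give the independent nonzero curvature components, with $i\neq j$:

$$
R_{ii'ii'}=\kappa_i-3u_i,\quad R_{0i0i}=R_{0i'0i'}=u_i,\quad
R_{ii'jj'}=2R_{iji'j'}=-2R_{ij'i'j}=-2f_if_j. \tag{12}
$$

The Ricci eigenvalues are $r_i=\kappa_i-2u_i$, each twice, and $r_0=2\sum u_i$. Summing squares gives

$$
w_Y=\sum_i\big(-2\kappa_i+2u_i+A\kappa_i^2-B\kappa_iu_i+Eu_i^2\big)+H\Big(\sum_iu_i\Big)^2, \tag{13}
$$

$$
A=2a+4b,\quad B=8a+24b,\quad E=8a+20b,\quad H=4a+24b.
$$

All four coefficients are positive.

Scale the fibre by $e^{\beta_0}$ and the spheres by $e^{\beta_i}$. Then $\delta\kappa_i=-2\beta_i\kappa_i$ and $\delta u_i=(2\beta_0-4\beta_i)u_i$. The nonzero components of $\nabla h$ are $\nabla_ih_{i'0}=-\nabla_{i'}h_{i0}=\pm f_i(\beta_i-\beta_0)$ and their symmetric partners. With

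$$
T_1=r_0\beta_0^2+2\sum_i r_i\beta_i^2,\qquad T_2=\sum_i u_i(\beta_i-\beta_0)^2,
$$

the three contractions in (3) are

$$
h^i{}_j\delta R^j{}_i=-2T_1+8T_2,\qquad R^{ijkl}h_{ik}h_{jl}=T_1-2T_2,\qquad |dh|^2=12T_2 .
$$

At $\Omega=F$, the contribution of $Y$ to $\mathcal K_0$ is therefore

$$
\mathcal K_Y=[1-4(a+b)r_0]\beta_0^2+2\sum_i[1-4(a+b)r_i]\beta_i^2+(16a+56b)T_2. \tag{14}
$$

**Lemma.** *For large $s$ there is a segment $\nu=\nu^{(0)}+\tau\nu^{(1)}$ around $\tau=0$, with rational $\nu^{(0)}$ and $\nu^{(1)}$, on which $w_Y$ has a nondegenerate local minimum in the moduli. At this minimum $\mathcal K_Y>0$, and the scalar curvature $\rho(\tau)$ is positive and analytic, with $\rho'(\tau)\ne0$.*

*Proof.* The quadratic polynomial (13) is stationary in all $2s$ variables at

$$
\kappa_i=\kappa=\frac{4(E+sH)-2B}{\Delta},\qquad u_i=u=\frac{8(a+4b)}{\Delta},\qquad \Delta=4A(E+sH)-B^2. \tag{15}
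$$

For large $s$ all three quantities are positive. As $s\to\infty$,

$$
u\to0,\qquad \kappa,\ r_i\to\frac1A,\qquad r_0\to\frac{a+4b}{a+6b}\cdot\frac1A\in\Big(0,\frac1A\Big).
$$

The affine function $1-4(a+b)r$ equals $1$ at $r=0$ and $-a/(a+2b)>0$ at $r=1/A$. Also $16a+56b>0$. So (14) is positive definite for large $s$.

Permutation symmetry splits the second-order part of $w_Y$ into two sectors. For equal $\beta_i$ and arbitrary $\beta_0$ it is

$$
s\big[A\,\delta\kappa^2-B\,\delta\kappa\,\delta u+(E+sH)\,\delta u^2\big],
$$

which is positive because $\Delta>0$. For $\beta_0=\sum\beta_i=0$ we have $\delta u_i=2(u/\kappa)\delta\kappa_i$, and it is

$$
\big[A-2Bu/\kappa+4E(u/\kappa)^2\big]\sum_i\delta\kappa_i^2. \tag{16}
$$

This is positive for large $s$.

By the implicit function theorem, the minimum persists analytically for nearby $\nu$. By strict convexity it minimizes $w_Y$ over a fixed neighbourhood in the moduli. Stationarity under rescaling gives $w_Y=-\rho/2$ there.

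Now vary $\nu$ as well. On variations with $\sum\delta\kappa_i=\sum\delta u_i=0$, the change in (13) is $\sum(A\,\delta\kappa_i^2-B\,\delta\kappa_i\delta u_i+E\,\delta u_i^2)$. This form is indefinite, since

$$
B^2-4AE=32b(3a+8b)>0. \tag{17}
$$

So $w_Y$ takes smaller values arbitrarily close to (15). Its minimum value, and hence $\rho$, is not constant in $\nu$ on any neighbourhood. Choose a nearby rational point with $d\rho\neq0$, and a rational direction along which the derivative is nonzero. ∎

### 3.4 The final reduction and the low-energy constants

**Theorem 3.** *Let the parameters lie in $\mathcal P$. If $\Lambda>0$, assume that $\Lambda$ exceeds a finite threshold $\Lambda_*(a,b,F)$. Then there is a dimension $D$ in which the following hold, for these parameters and for all sufficiently close ones.*

1. *There is a family of smooth closed extra spaces with stable vacua whose values of $\epsilon$ are dense in $(0,\infty)$. Stability holds with respect to all homogeneous moduli.*
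2. *If $\Lambda<0$, then for every $|N_0|>0$ the pairs $(\epsilon,\mu)$ are dense in $(0,\infty)^2$. If $\Lambda>0$, any given pair is reproduced to any given accuracy for all sufficiently large $N_0$.*
3. *The same family carries exact solutions $dS_4\times X$ of the full field equations of (1), with $\Lambda_4$ dense in an interval starting at zero. Their local parameters agree with those of the stable vacua up to $O(\Lambda_4^2)$.*

For example, a whole neighbourhood of $(C,C_1,C_2,\Lambda)=(1,-1,1,-1)$ is admissible for every $|N_0|$.

*Proof.*

**The extra space.** Take

$$
X=Y^N\times(S^2)^3\times\mathcal H^d\quad(\Lambda<0),\qquad X=Y^N\times(S^2)^3\quad(\Lambda>0).
$$

Here $\mathcal H^d$ is a closed hyperbolic manifold. Such manifolds exist in every dimension $d\ge2$ and have finite covers of arbitrarily large degree [14]. The three spheres serve only to place $X$ in the class of Theorem 2.

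At $\Lambda_4=0$, Eq. (9) gives the scalar curvature $1/(a+2b)>0$ for each $S^2$. For $\mathcal H^d$ it gives $d/(2a_d)$, which is negative when $d$ is large. The coefficient (10), divided by the dimension, equals $-a/(a+2b)$ for $S^2$ and tends to $-(a+2b)/a$ for $\mathcal H^d$. Both are positive.

Let $R_c$ be the total scalar curvature of these constant-curvature factors. Choose $N$ to be the integer nearest to $(4\Lambda-R_c)/\rho(0)$.

For $\Lambda<0$ we take $d$ large. For $\Lambda>0$ we take $\Lambda$ large at fixed $a,b,F$, which defines the threshold. In both limits $N\to\infty$, $n$ is comparable to $N$, $|\Lambda|=O(n)$, and $C\Lambda$ is fixed.

The homogeneous moduli are the deformations that preserve the continuous local isometries. They consist of all the radii and the cosines $c_{IJ}$ of the angles between the fibres of different copies of $Y$.

Each copy has an isometry that reverses its fibre and reflects its spheres. Hence $c_{IJ}=0$ is stationary, and each $c_{IJ}$ decouples from all other moduli at second order. For nonorthogonal fibres the $f_i$ become vectors, and $f_if_j$ in (12) becomes their scalar product. The scalar curvature is unchanged, while the last term of (13) becomes $H\sum(\vec f_i\cdot\vec f_j)^2$, summed over the spheres of all copies. So $W/F$ gains

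$$
\tfrac12Hr_0^2\sum_{I<J}c_{IJ}^2. \tag{18}
$$

For $h=\eta_I\otimes\eta_J+\eta_J\otimes\eta_I$, the three contractions in (3) are $4r_0$, $0$ and $12r_0$. Thus $\mathcal K_0=2+2Hr_0>0$ at $\Omega=F$.

**A curve of equilibria.** Treat $\Lambda_4$ as a parameter in the interval

$$
0\le\Lambda_4\le|\Lambda|\,n^{-3/2}. \tag{19}
$$

Determine $\bar R$ from the linear equation (6), and then $\Omega$, $\theta$ and $\lambda$. As $n\to\infty$ we have, uniformly on (19),

$$
\bar R/\Lambda\to4,\qquad \Omega\to F,\qquad \theta\to1,\qquad\lambda\to0 .
$$

By the Lemma, Eq. (8) for one copy of $Y$ has an analytic solution near $(\tau,\theta,\lambda)=(0,1,0)$. This neighbourhood does not depend on $N$. Let $\rho(\tau,\theta,\lambda)$ be its scalar curvature, and use the same solution for every copy. Solve (9) for the other factors. The one remaining equation is

$$
\rho(\tau,\theta,\lambda)=\frac{\bar R-R_c(\theta,\lambda)}{N}. \tag{20}
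$$

Its right side tends uniformly to $\rho(0)$, and $\partial_\tau\rho\ne0$. For large $n$ it therefore has an analytic solution $\tau(\Lambda_4)$ on all of (19), uniformly close to zero.

We obtain a curve of critical points of $U$. Every block of $\mathcal K_0$ stays positive along it, so $\mathcal K>0$ by (3).

**Stability at $\Lambda_4=0$.** For orthogonal fibres we have the identity

$$
\frac WF=2\Lambda-\frac CF(\bar R-4\Lambda)^2+\sum_jw_j .
$$

Use $R_j$ as the scale coordinate of each factor. Then $w_j=-R_j+\chi_jR_j^2$, where $\chi_j$ depends only on the shape. At equilibrium $\chi_j=1/(2R_j)$ and $d\chi_j=0$. The shapes thus decouple from the scales, and they contribute a positive form by the Lemma. The angles contribute the positive form (18).

Write $\delta R_j=\xi R_j+v_j$ with $\sum v_j=0$. Since $\sum R_j=4\Lambda$, the remaining second-order part of $W/F$ is

$$
\sum_j\frac{\delta R_j^2}{2R_j}-\frac CF\Big(\sum_j\delta R_j\Big)^2=\frac{2\Lambda}{F}\,\xi^2+\sum_j\frac{v_j^2}{2R_j}. \tag{21}
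$$

The first coefficient is positive on $\mathcal P$. For $\Lambda>0$ all $R_j$ are positive, so (21) is positive definite.

For $\Lambda<0$ only the curvature $R_{\mathcal H}$ of the hyperbolic factor is negative. The others sum to $|R_{\mathcal H}|-4|\Lambda|$. The Cauchy–Schwarz inequality gives

$$
\frac{v_{\mathcal H}^2}{|R_{\mathcal H}|}\le\Big(1-\frac{4|\Lambda|}{|R_{\mathcal H}|}\Big)\sum_{j\neq\mathcal H}\frac{v_j^2}{R_j},
$$

so (21) is again positive definite.

At this point $W=dW=0$, and the Hessian of $U$ equals that of $W/(2F)$. Hence $m^2>0$ at $\Lambda_4=0$.

**The range of $\epsilon$.** At the upper end of (19), $Z$ is bounded and $4\Lambda/W=O(n^{3/2})$. Equation (7) gives

$$
U_{\beta\beta}/\Lambda_4=-n^2+O(n^{3/2})<0.
$$

So the continuous function $m^2(\Lambda_4)$ has a first zero at a positive value of $\Lambda_4$. Before that zero the vacua are stable, and $\epsilon=\Lambda_4/m^2$ takes every value in $(0,\infty)$.

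Differentiating $W=2\Lambda_4\Omega$ at $\Lambda_4=0$ gives $d\tau/d\Lambda_4=-4/(N\rho')\neq0$. The analytic function $\tau(\Lambda_4)$ is therefore constant on no subinterval. It is rational for a dense set of $\Lambda_4$, and those values give closed manifolds. This proves statement 1.

**The Planck mass.** Multiply all Chern numbers of one copy of $Y$ by an integer $j$, and divide its $\ell$ by $j$. The local geometry, $\Lambda_4$ and $m$ are unchanged, while $M^2$ is divided by $j$.

For $\Lambda<0$, a cover of $\mathcal H^d$ of degree $j'$ multiplies $M^2$ by $j'$. Since $j$ is arbitrary and $j'$ is unbounded, the ratios $j'/j$ are dense in $(0,\infty)$.

For $\Lambda>0$, first fix a vacuum with the desired accuracy in $\epsilon$. The value of $j$ that matches $\mu$ is proportional to $N_0$. Rounding it to an integer gives a relative error $O(1/N_0)$. This proves statement 2.

**The exact equations.** On $dS_4\times X$, the tensor of the field equations of (1) is invariant under local isometries. By the isotropy rotations and the reflections described above, it is diagonal. It has one constant eigenvalue on $dS_4$, on each base sphere, on each fibre, and on each remaining factor.

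These eigenvalues do not change if $dS_4$ is replaced by $S^4$ with the same curvature $R_4=4\Lambda_4$. They vanish exactly when the action on $S^4\times X$ is stationary in $R_4$ and in all the radii. That action is proportional to

$$
R_4^{-2}\,V\,(\Omega R_4+\bar CR_4^2-W),\qquad \bar C=C+C_1/4+C_2/6 .
$$

Variation of $R_4$ gives $W=2\Lambda_4\Omega$, as before. Variation of the radii gives (8) with $16\bar C\Lambda_4^2/F$ added to $\lambda$. Accordingly, $8n\bar C\Lambda_4^2$ is added to the right side of (6).

These terms affect neither the uniform limits on (19) nor $d\tau/d\Lambda_4$ at zero. Solving (20) again gives exact solutions, with rational $\tau$ for a dense subset of (19). At equal $\Lambda_4$ their parameters differ from the previous ones by $O(\Lambda_4^2)$. This proves statement 3.

Finally, fix $s$, $N$ and $d$. The nondegeneracy conditions and strict inequalities used above hold on a compact interval. They survive small changes of $(C,C_1,C_2,\Lambda)$, so the same $D$ serves a whole neighbourhood. ∎

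The size condition of [1] can also be met. For the common rescaling, (3) gives $\mathcal K\ge n^2/3$, so (7) gives $m^2=O(|\Lambda|/n^2)$. Moreover $V=\mu^2m^2/|N_0\Omega|$. At fixed $\mu$, therefore, $mV^{1/n}\to0$ as $d\to\infty$ when $\Lambda<0$, and as $N_0\to\infty$ when $\Lambda>0$.

### 3.5 An example in nine dimensions

An open set of parameters with arbitrarily small $\Lambda_4$ exists already for $D=9$. Take $X=Y$ with $s=2$, and let $F>0$ and $0<b\ll a$.

At $b=0$, Eq. (15) gives $\Delta=64a^2$, $\kappa=3/(4a)$ and $u=1/(8a)$. The bracket in (16) equals $2a/9$. So the minimum of $w_Y$ is nondegenerate for small $b$.

By (3), $\mathcal K\ge\delta\sigma^2/3+\mathcal K_Y$. For $\beta_1=\beta_2$ and $b=0$, the right side is the positive form

$$
\tfrac13\big(16\beta_1^2-16\beta_0\beta_1+10\beta_0^2\big).
$$

For $\beta_0=0$ and $\beta_2=-\beta_1$, Eqs. (14) and (15) give

$$
\mathcal K_Y=\frac{32\kappa\,b(a+6b)}{3a+14b}\,\beta_1^2>0 .
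$$

Thus $\mathcal K>0$ for small $b>0$. Inequality (17) also holds, so the proof of the Lemma yields a segment with $\rho'\ne0$.

Let $4\Lambda$ lie in the open interval of values of $\rho$. By (21), $U$ has a nondegenerate zero minimum at the corresponding $\tau$, and there $d\Lambda_4/d\tau=-\rho'/4\neq0$. Rational $\tau$ then give stable vacua, and nearby exact solutions, with $\Lambda_4$ dense in an interval starting at zero.

These parameters lie outside the closure of $\mathcal P$. So the hypothesis of three factors in Theorem 2 cannot simply be dropped.

## 4 Discussion

The results answer the questions raised in [1] as follows.

- The initial parameters matter. If all four are nonnegative, no geometry of the extra space separates the mass of the lightest modulus from the Hubble scale.
- They need not be tuned. On an open, unbounded set, the integers that specify the topology adjust the low-energy constants to any accuracy in a fixed dimension.
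- For cascades with at least three maximally symmetric steps and no spin-2 tachyon, Theorems 2 and 3 nearly match. For $\Lambda<0$ they differ only on boundary hypersurfaces. For $\Lambda>0$ both involve a threshold, whose optimal value we have not found.

The conjecture of [1] is thus replaced by a conditional statement:

> *If $\Lambda<0$, $1+8C\Lambda<0$ and $-2C_2<C_1<0$, then for every $|N_0|$ a reduction cascade reproduces the observed ratios of the cosmological constant, the Planck mass and the scalar mass to any prescribed accuracy.*

Stability has been understood in the slow-change sense of [1, 10], extended from the breathing mode to all homogeneous moduli. This does not control inhomogeneous modes or frequencies comparable to the curvature scale. The action (1) has the usual spin-2 ghost on $\mathcal P$, and we do not claim stability in the full fourth-order theory. Indeed, if that theory is taken literally, we expect short waves along the hyperbolic factor to grow.

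The analysis is classical. The dimension in Theorem 3 may be large, and the fibres may be very short. We have not examined inflation, the bound on the cubic scalar coupling used in [1], or the probability of forming these spaces.
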